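\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,esint}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear Hodge theory without uniform ellipticity]
{Singularities and regularity in nonlinear Hodge theory without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded closed $k$-forms $\omega$ that minimize $\int G(|\omega|)\,dx$, assuming only that the integrand is $C^1$ and strictly convex. We show that Uhlenbeck's everywhere regularity theorem fails in this class. For $n\ge6$ and $3\le k\le n-3$ there is an explicit discontinuous minimizer in $\R^n$. It can be taken arbitrarily close to a constant form, with $G'(t)=t$ outside an arbitrarily short interval. We also prove that singularities can occur only where $\omega$ approaches an explicit cone of degenerate forms. Away from this cone every minimizer is H\"older continuous, with an exponent that does not depend on $G$.
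\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $\Lambda=\Lambda^k(\R^n)\otimes\R^m$, $1\le k\le n-1$, with its Euclidean scalar product. This paper deals with the regularity of minimizers of
\begin{equation}\label{J}
\mathcal J(\omega)=\int G(|\omega|)\,dx
\end{equation}
among closed forms. We call $\omega\in L^\infty_{loc}(\Omega;\Lambda)$ a \emph{minimizer} if $d\omega=0$ and adding $d\varphi$ does not decrease the energy on the support of $\varphi$, for any smooth compactly supported $(k-1)$-form $\varphi$. For $k=1$ we have locally $\omega=Du$ with $u$ a Lipschitz map into $\R^m$. Our only hypothesis on $g=G'$ is
\begin{equation}\label{cond}
g:[0,\infty)\to[0,\infty)\ \mbox{ is continuous and strictly increasing, and }\ g(0)=0.
\end{equation}
It says that $\xi\mapsto G(|\xi|)$ is $C^1$ and strictly convex. By convexity, the minimizers are the locally bounded distributional solutions of
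\begin{equation}\label{eq}
d\omega=0,\qquad d^*\sigma=0,\qquad \sigma=A(\omega):=g(|\omega|)\frac{\omega}{|\omega|}.
\end{equation}

These are the nonlinear Hodge equations of Sibner and Sibner \cite{SS}. Solutions of elliptic systems are in general singular, but Uhlenbeck \cite{U} discovered that those of \eqref{eq} are H\"older continuous everywhere when $G$ behaves like $t^p$, $p\ge2$. The range $1<p<\infty$ is treated in \cite{H}. For general growth the usual assumption is the uniform ellipticity condition
\begin{equation}\label{UE}
0<c_1\le\frac{tg'(t)}{g(t)}\le c_2,
\end{equation}
under which Lieberman \cite{L} proved $C^{1,\gamma}$ regularity for scalar functions. The case of maps is treated in \cite{DSV} under an additional H\"older condition on $g'$, and recently by Ok \cite{O} without continuity of $g'$. Other works allow ellipticity to be lost at infinity \cite{MP} or on a ball around the origin \cite{CF,BDGP}. In all of them, continuity comes from two-sided bounds on $g'$ in the remaining range of values.

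Does the theorem need such bounds, or is strict convexity enough? Condition \eqref{cond} already excludes jumps across a hyperplane, since \eqref{eq} forces the jumps of $\omega$ and $A(\omega)$ to be orthogonal. The corresponding question for scalar functionals $\int F(\nabla u)$ was studied by De Silva and Savin \cite{DS}, and Mooney \cite{M} answered it negatively in $\R^4$. His integrand is not radial, so it does not decide the matter for \eqref{J}. Our first result shows that strict convexity is not enough in Uhlenbeck's class either.

\begin{teo}\label{T1}
Let $n\ge6$, $3\le k\le n-3$, $m=1$, $\ep>0$ and
$$0<\delta<1-\frac2{\min\{k,n-k\}}.$$
There are a function $g$ satisfying \eqref{cond} and a minimizer $\omega$ in $\R^n$ with the following properties.
\begin{enumerate}
\item $\omega$ is homogeneous of degree zero, continuous in $\R^n\setminus\{0\}$ and not constant. Hence it is discontinuous at the origin.
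\item $|\omega-\xi|+|A(\omega)-\xi|\le\ep$ in $\R^n$, where $\xi=dx_1\wedge\dots\wedge dx_k$.
\item $g(t)=t$ outside $(1,1+\ep)$, and $g$ is $C^\infty$ with $g'>0$ except at two points.
\item $g$ and $g^{-1}$ are locally H\"older continuous with exponent $\delta$.
\end{enumerate}
\end{teo}

Thus everywhere regularity, $\ep$-regularity and the Liouville property all fail. Condition \eqref{UE} makes $g$ and $g^{-1}$ locally Lipschitz in $(0,\infty)$. By (4), no H\"older exponent below $1$ can replace this in all dimensions.

Our second aim is to locate the obstruction. It turns out to be algebraic. We write $\iota_v$ for the interior product with $v\in\R^n$.

\begin{defi}
A form $\xi\in\Lambda$ is \emph{nondegenerate} if $\iota_v\xi\ne0$ and $v\wedge\xi\ne0$ for every $v\ne0$. Otherwise it is \emph{degenerate}. For $\xi\neq0$ let $Q_\xi$ be the symmetric $n\times n$ matrix given by $Q_\xi v\cdot v=|\iota_v\xi|^2/|\xi|^2$. For $0<\lambda\le1/2$ and $M\ge1$ we set
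$$
\K(\lambda,M)=\big\{\xi:\ M^{-1}\le|\xi|\le M,\ \ M^{-1}\le|A(\xi)|\le M,\ \ \lambda I\le Q_\xi\le(1-\lambda)I\big\}.
$$
\end{defi}

Since $|\iota_v\xi|^2+|v\wedge\xi|^2=|v|^2|\xi|^2$, the sets $\K(\lambda,M)$ exhaust the nondegenerate forms. Examples are the symplectic forms in dimension at least four, the $G_2$ form in $\R^7$ and, for $k=1$, the matrices of rank $n$. Near such values no ellipticity of $G$ is needed.

\begin{teo}\label{T2}
There are $\gamma=\gamma(n,\lambda)\in(0,1)$ and $\ep_0,C>0$, depending only on $n,m,\lambda,M$, such that the following holds for every $g$ satisfying \eqref{cond}. Let $\omega$ be a minimizer in $B_R$ with $|\omega|,|\sigma|\le M$, and assume that for some $\xi\in\K(\lambda,M)$,
$$
\E(B_R,\xi):=\fint_{B_R}|\omega-\xi|^2+|\sigma-A(\xi)|^2\,dx\le\ep_0 .
$$
Then
$[\omega]_{C^\gamma(B_{R/2})}+[\sigma]_{C^\gamma(B_{R/2})}\le CR^{-\gamma}\E(B_R,\xi)^{1/2}$.
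\end{teo}

If all the values of $\omega$ are nondegenerate, the smallness assumption can be dropped.

\begin{teo}\label{T3}
Let $g$ satisfy \eqref{cond} and let $\omega$ be a minimizer in $B_R$ with $\omega\in\K(\lambda,M)$ almost everywhere. Then
$$[\omega]_{C^\gamma(B_{R/2})}+[\sigma]_{C^\gamma(B_{R/2})}\le CR^{-\gamma},$$
where $\gamma=\gamma(n,\lambda)$ and $C=C(n,m,\lambda,M)$.
\end{teo}

For instance, a Lipschitz map that minimizes $\int G(|Du|)$ and whose differential is uniformly injective is $C^{1,\gamma}$, even if $g'=0$ almost everywhere (Corollary \ref{maps}). We do not decide what happens at degenerate values when $\min\{k,n-k\}\le2$. In particular, Theorem \ref{T1} does not provide a singular map.

\subsection*{Outline of the paper and comments on the proofs}

Section 2 contains the algebraic properties of $A$ and two Fourier estimates for nondegenerate forms.

Theorem \ref{T1} is proved in Section 3, which can be read on its own. As in \cite{M}, we choose the solution first and the integrand afterwards. We write down a closed and a coclosed form that are parallel at each point, and arrange that their lengths increase together.

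Sections 4 and 5 lead to Theorem \ref{T2}. Since $A$ need not be differentiable, \eqref{eq} cannot be linearized. We pass to Minty's variable $\omega+\sigma$ \cite{Mi} and linearize only in the directions orthogonal to $\xi$. The resulting system is still nonlinear, but its component along $\xi$ solves a scalar equation covered by the De Giorgi--Nash theorem.

Theorem \ref{T3} is proved in Section 6. There we follow the scheme that goes back to \cite{U}: a subsolution built from $|\omega|$ yields a scale at which the excess is small. What is new is that the ellipticity comes from the values of $\omega$ and not from $G$.

\section{Properties of the field $A$ and of nondegenerate forms}

This section fixes the notation and collects the elementary facts used later. We identify vectors with $1$-forms and write $\iota_i=\iota_{e_i}$, so that $d=\sum e_i\wedge\partial_i$, $d^*=-\sum\iota_i\partial_i$ and $dd^*+d^*d=-\Delta$. For $\alpha,\beta\in\Lambda$,
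\begin{equation}\label{cliff}
(e_i\wedge\alpha)\cdot(e_j\wedge\beta)+\iota_j\alpha\cdot\iota_i\beta=\delta_{ij}\,\alpha\cdot\beta .
\end{equation}
When a unit form $\xi$ is fixed, we write $\alpha^\perp=\alpha-(\alpha\cdot\xi)\xi$. We also write $\tau_hf=f(\cdot+h)-f$.

We use the Poincar\'e lemma in the form proved in \cite{IL}: if $B$ is a ball, $1<p<\infty$ and $\alpha\in L^p(B)$ is a closed form of positive degree, then
\begin{equation}\label{poin}
\alpha=du\quad\mbox{with}\quad\|u\|_{W^{1,p}(B)}\le C(B,p)\|\alpha\|_{L^p(B)}.
\end{equation}
By Hodge duality, the same holds for coclosed forms of degree less than $n$, with $d^*$ in place of $d$.

\begin{lema}\label{propA}
Let $g$ satisfy \eqref{cond}. Then,
\begin{enumerate}
\item[(A1)] $(A(\xi)-A(\xi'))\cdot(\xi-\xi')>0$ if $\xi\ne\xi'$.
\item[(A2)] The map $\xi\mapsto\xi+A(\xi)$ is onto $\Lambda$, and
$$|\xi-\xi'|^2+|A(\xi)-A(\xi')|^2\le|\xi+A(\xi)-\xi'-A(\xi')|^2.$$
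\end{enumerate}
Suppose also that $g(1)=1$ and $|\xi|=1$. For $\omega\in\Lambda$ put $\alpha=\omega-\xi$, $\beta=A(\omega)-\xi$ and $v=\alpha+\beta$. Then,
\begin{enumerate}
\item[(A3)] $|\alpha^\perp|^2+|\beta^\perp|^2\le2L\,\alpha\cdot\beta$ whenever $|\omega|,|A(\omega)|\le L$.
\item[(A4)] There is a $1$-Lipschitz function $\phi:\R\to\R$, depending only on $g$, with $\phi(0)=0$ and
$|\alpha-\beta-\phi(\xi\cdot v)\xi|\le2|v|^2$.
\end{enumerate}
\end{lema}

\begin{proof}
For $s,s'\ge0$ and unit forms $N,N'$ we have
\begin{multline}\label{mono}
(A(sN)-A(s'N'))\cdot(sN-s'N')\\
=(g(s)-g(s'))(s-s')+(sg(s')+s'g(s))(1-N\cdot N').
\end{multline}
This gives (A1), and hence the inequality in (A2). The map is onto because $t+g(t)$ is a homeomorphism of $[0,\infty)$.

Write $\omega=sN$ and $\rho=g(s)$. By \eqref{mono}, $\alpha\cdot\beta\ge(s+\rho)(1-N\cdot\xi)$. On the other hand, $|\alpha^\perp|^2+|\beta^\perp|^2=(s^2+\rho^2)(1-(N\cdot\xi)^2)$. This proves (A3).

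Define $\mu(t+g(t))=t-g(t)$ for $t\ge0$, and $\mu=0$ on $(-\infty,0)$. Then $\mu$ is $1$-Lipschitz and $\mu(2)=0$. Let $\phi(w)=\mu(2+w)$ and $z=s+\rho$, so that $zN=2\xi+v$ and $\alpha-\beta=\mu(z)N$. We have $|\mu(z)|\le|z-2|\le|v|$ and
$$2|N-\xi|\le|zN-2\xi|+|z-2|\le2|v|.$$
Moreover,
$$2+\xi\cdot v\le z\le\frac{z^2+4}4=2+\xi\cdot v+\frac{|v|^2}4 .$$
Hence $|\mu(z)N-\phi(\xi\cdot v)\xi|\le|v|^2+|v|^2/4$, which gives (A4).
\end{proof}

Let $\Pi$ be the Fourier multiplier on $L^2(\R^n;\Lambda)$ with symbol $\Pi(\zeta)=|\zeta|^{-2}\zeta\wedge\iota_\zeta$. It is an orthogonal projection. Its range consists of the closed forms and its kernel of the coclosed forms. The isometric involution $S=2\Pi-I$ is, up to sign, the Beurling--Ahlfors operator of \cite{IM}.

\begin{lema}\label{fourier}
Let $|\xi|=1$ and $\lambda I\le Q_\xi\le(1-\lambda)I$.
\begin{enumerate}
\item If $\alpha\in L^2(\R^n;\Lambda)$ is closed or coclosed, then $\lambda\|\alpha\|_2^2\le\|\alpha^\perp\|_2^2$.
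\item For scalar $f\in L^2(\R^n)$ we have $\|\xi\cdot S(f\xi)\|_2\le(1-2\lambda)\|f\|_2$.
\end{enumerate}
\end{lema}

\begin{proof}
The number $q(\zeta)=|\Pi(\zeta)\xi|^2=Q_\xi\zeta\cdot\zeta/|\zeta|^2$ lies in $[\lambda,1-\lambda]$. If $\alpha$ is closed, then $|\xi\cdot\hat\alpha|^2\le q|\hat\alpha|^2$. If it is coclosed, then $|\xi\cdot\hat\alpha|^2\le(1-q)|\hat\alpha|^2$. This proves (1). The operator in (2) has symbol $2q-1$.
\end{proof}

\section{A discontinuous minimizer}

Here we prove Theorem \ref{T1}. Put $l=n-k$, write the points of $\R^n$ as $(x,y)\in\R^k\times\R^l$, and let $\Gamma=\{x=0\}\cup\{y=0\}$. Set
$$
\xi=dx_1\wedge\dots\wedge dx_k,\qquad
\theta=\frac{|y|^2}{|x|^2+|y|^2},\qquad
Z=\frac{y\wedge\iota_x\xi}{|x|^2+|y|^2}.
$$
Then $Z\cdot\xi=0$ and $|Z|^2=\theta(1-\theta)$.

Let $b=\delta/(1-\delta)$. The hypothesis on $\delta$ means that
$$c_0:=\tfrac12\min\{k,l\}-1-b>0.$$
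Take $0<a\le\min\{\frac12,\frac{c_0}{4(b+1)}\}$ and define, for $0\le\theta\le1$,
$$h(\theta)=a\,\theta^b(1-\theta)^b,$$
\begin{align*}
\psi(\theta)&=\exp\int_0^\theta\frac{k\,h(t)\,dt}{2(1-t)(1+t\,h(t))},
& P&=\frac{\psi}{1+\theta h},\\
\chi(\theta)&=\exp\int_0^\theta\frac{l\,h(t)\,dt}{2t\,(1-(1-t)h(t))},
& P_*&=\frac{\chi}{1-(1-\theta)h}.
\end{align*}
The integrals converge on $[0,1]$ because $b>0$. Thus $P$ and $P_*$ are positive and continuous on $[0,1]$, and smooth in $(0,1)$. They equal $1$ at $\theta=0$ and tend to $1$ uniformly as $a\to0$. Our two forms are
\begin{equation}\label{example}
\omega=P(\theta)\,\big(\xi+h(\theta)Z\big),\qquad
\sigma=P_*(\theta)\,\big(\xi+h(\theta)Z\big).
\end{equation}
They are bounded, homogeneous of degree zero and continuous outside the origin.

\begin{lema}\label{closed}
In the sense of distributions in $\R^n$, $d\omega=0$ and $d^*\sigma=0$.
\end{lema}

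\begin{proof}
We have $d(\iota_x\xi)=k\xi$, $-d^*(y\wedge\xi)=l\xi$ and
$$\nabla\theta=\frac{2\big((1-\theta)y-\theta x\big)}{|x|^2+|y|^2}.$$
We also have $x\wedge\iota_x\xi=|x|^2\xi$, $\iota_y(y\wedge\xi)=|y|^2\xi$ and $\iota_x(y\wedge\xi)=-y\wedge\iota_x\xi$. Hence
$$
\nabla\theta\wedge\iota_x\xi=2(1-\theta)(Z-\theta\xi),\qquad
\iota_{\nabla\theta}(y\wedge\xi)=2\theta\big(Z+(1-\theta)\xi\big).
$$
By construction, $2(1-\theta)\psi'=khP$ and $2\theta\chi'=lhP_*$. Therefore, outside $\Gamma$,
\begin{align*}
\tfrac1k\,d\big(\psi(\theta)\,\iota_x\xi\big)&=\psi\xi+hP(Z-\theta\xi)=\omega,\\
-\tfrac1l\,d^*\big(\chi(\theta)\,y\wedge\xi\big)&=\chi\xi+hP_*\big(Z+(1-\theta)\xi\big)=\sigma .
\end{align*}
So both equations hold outside $\Gamma$. Since $\Gamma$ is a union of two subspaces of codimension at least three, there are smooth functions $0\le\eta_j\le1$, vanishing near $\Gamma$, with $\eta_j\to1$ and $\nabla\eta_j\to0$ in $L^1_{loc}$. We multiply the test forms by $\eta_j$ and pass to the limit, using that $\omega$ and $\sigma$ are bounded.
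\end{proof}

The lengths of the two forms are $|\omega|=s(\theta)$ and $|\sigma|=\rho(\theta)$, where
$$s=Pe^{H},\qquad\rho=P_*e^{H},\qquad H=\tfrac12\log\big(1+\theta(1-\theta)h^2\big).$$

\begin{lema}\label{increase}
There is $C>0$ such that, in $(0,1)$,
$$
\frac{c_0}4\,\frac h{1-\theta}\le(\log s)'\le C\frac h{1-\theta},\qquad
\frac{c_0}4\,\frac h{\theta}\le(\log\rho)'\le C\frac h{\theta}.
$$
\end{lema}

\begin{proof}
Since $\theta(1-\theta)h'=b(1-2\theta)h$, we have
\begin{align*}
(\log P)'&=\frac h{1-\theta}\cdot\frac{\frac k2-(1-\theta)-b(1-2\theta)}{1+\theta h},\\
(\log P_*)'&=\frac h{\theta}\cdot\frac{\frac l2-\theta+b(1-2\theta)}{1-(1-\theta)h}.
\end{align*}
In each line the last fraction has a bounded numerator, which is at least $c_0$, and a denominator in $[1/2,2]$. Finally,
$$
|H'|=\frac{(b+\frac12)\,|1-2\theta|\,h^2}{1+\theta(1-\theta)h^2}\le(b+1)\,a\,h\le\frac{c_0}4\,h .
$$
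The four inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $a$ so small that $|\omega-\xi|+|\sigma-\xi|\le\ep/2$. By Lemma \ref{increase}, $s$ and $\rho$ are increasing homeomorphisms of $[0,1]$ onto intervals $[1,s_1]$ and $[1,\rho_1]$, with $s_1,\rho_1<1+\ep$. Define
$$g(t)=t\ \mbox{ in }[0,1],\qquad g=\rho\circ s^{-1}\ \mbox{ in }[1,s_1].$$
On $[s_1,\infty)$ let $g$ be any smooth function with $g'>0$, $g(s_1)=\rho_1$ and $g(t)=t$ for $t\ge1+\ep$. Then \eqref{cond} and (3) hold.

By \eqref{example}, $\sigma$ is a positive multiple of $\omega$, and $|\sigma|=g(|\omega|)$. Hence $\sigma=A(\omega)$, and Lemma \ref{closed} shows that $\omega$ is a minimizer. Property (2) holds by the choice of $a$. Property (1) holds because $s$ is not constant.

It remains to prove (4). Lemma \ref{increase} gives, with constants that may depend on $a$,
$$
\frac1C\,\frac{1-\theta}\theta\le g'(s(\theta))\le C\,\frac{1-\theta}\theta,
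$$
as well as $s(\theta)-1\le C\theta^{1+b}$ and $\rho_1-\rho(\theta)\le C(1-\theta)^{1+b}$. Since $1/(1+b)=1-\delta$, we obtain
$$g'(t)\le C(t-1)^{\delta-1}\ \mbox{ in }(1,s_1),\qquad (g^{-1})'(t)\le C(\rho_1-t)^{\delta-1}\ \mbox{ in }(1,\rho_1).$$
So $g$ and $g^{-1}$ are $\delta$-H\"older on these intervals. Outside them they are Lipschitz.
\end{proof}

The same phenomenon occurs near every sufficiently degenerate form.

\begin{corol}
Let $\xi\in\Lambda$ be a unit form such that $0$ and $1$ are both eigenvalues of $Q_\xi$ of multiplicity at least three. For every $\ep>0$ there are $g$ satisfying \eqref{cond} and a minimizer in $\R^n$ that stays within $\ep$ of $\xi$ and is discontinuous along a subspace of dimension $n-6$.
\end{corol}

\begin{proof}
Choose orthonormal coordinates $(x,y,x')\in\R^3\times\R^3\times\R^{n-6}$ such that $v\wedge\xi=0$ in the $x$ directions and $\iota_v\xi=0$ in the $y$ directions. Then $\xi=dx_1\wedge dx_2\wedge dx_3\wedge\xi'$, where $\xi'$ is a unit form involving only $dx'$. Let $\omega,\sigma$ be the forms \eqref{example} with $k=l=3$. Then $\omega\wedge\xi'$ is closed and $A(\omega\wedge\xi')=\sigma\wedge\xi'$ is coclosed.
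\end{proof}

\begin{remark}
The following heuristic, which is not used in the proofs, explains the restriction $k,l\ge3$. To first order in $a$, the lengths satisfy $\Delta_ys+\Delta_x\rho=0$. Both attain their maximum on $\{x=0\}$, near which
$$s_1-s\approx(|x|/|y|)^{2b},\qquad\rho_1-\rho\approx(|x|/|y|)^{2b+2}.$$
The two terms of the equation can cancel only if $|y|^{-2b}$ is superharmonic, and this requires $l\ge3$. In the same way the minimum on $\{y=0\}$ requires $k\ge3$.
\end{remark}

\section{Higher integrability and the model system}

We now turn to the positive results. This section provides the two estimates needed for the decay of the excess. Throughout it, $|\xi|=1$ and $\lambda I\le Q_\xi\le(1-\lambda)I$.

\begin{lema}\label{gehring}
Let $g(1)=1$ and let $\omega$ be a minimizer in $B_1$ with $|\omega|,|\sigma|\le L$. Put $F=(|\omega-\xi|^2+|\sigma-\xi|^2)^{1/2}$. There are $\kappa\in(0,1]$ and $C$, depending only on $n,m,\lambda,L$, such that
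$$\|F\|_{L^{2+2\kappa}(B_{1/2})}\le C\|F\|_{L^2(B_1)}.$$
\end{lema}

\begin{proof}
Let $p=2n/(n+1)\in(1,2)$. By Gehring's lemma \cite[Chapter V]{G}, it is enough to show that
$$
\Big(\fint_{B_r}F^2\Big)^{1/2}\le C\Big(\fint_{B_{2r}}F^p\Big)^{1/p}
$$
for all concentric balls $B_r\subset B_{2r}$ in the domain. After rescaling we may take $r=1$.

Let $\alpha=\omega-\xi$ and $\beta=\sigma-\xi$. By \eqref{poin} and Sobolev's inequality, $\alpha=du$ and $\beta=d^*u_*$ in $B_2$, with
$$Y:=\|u\|_{L^2(B_2)}+\|u_*\|_{L^2(B_2)}\le C\|F\|_{L^p(B_2)}.$$
Fix $\eta\in C_0^\infty(B_2)$ equal to $1$ in $B_1$, and put $X=\|\eta F\|_2$. The forms $d(\eta u)$ and $d^*(\eta u_*)$ differ from $\eta\alpha$ and $\eta\beta$ by at most $CY$ in $L^2(\R^n)$. They are orthogonal, so that
$$\int\eta^2\alpha\cdot\beta\le C(XY+Y^2).$$
Applying Lemma \ref{fourier}(1) to each of them, and then (A3), we get
$$
X^2\le C\int\eta^2\big(|\alpha^\perp|^2+|\beta^\perp|^2\big)+CY^2\le C(XY+Y^2).
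$$
Hence $X\le CY$, as required.
\end{proof}

The model system is obtained by discarding the quadratic error in (A4).

\begin{lema}\label{model}
Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$. Let $\alpha_0,\beta_0\in L^2(B_{1/2};\Lambda)$ and $v_0=\alpha_0+\beta_0$ satisfy
$$d\alpha_0=0,\qquad d^*\beta_0=0,\qquad\alpha_0-\beta_0=\phi(\xi\cdot v_0)\,\xi.$$
Then $\|v_0\|_{C^{\gamma_0}(B_{1/4})}\le C\|v_0\|_{L^2(B_{1/2})}$, with $\gamma_0=\gamma_0(n,\lambda)\in(0,1)$ and $C=C(n,m,\lambda)$.
\end{lema}

\begin{proof}
Let $w=\xi\cdot v_0$ and $f=\phi(w)$. We have $dv_0=-d(f\xi)$ and $d^*v_0=d^*(f\xi)$. Therefore
\begin{equation}\label{poisson}
\Delta v_0=\sum_{i,j}\partial_{ij}f\,\big(2e_i\wedge\iota_j\xi-\delta_{ij}\xi\big)
\end{equation}
in the sense of distributions. Taking the scalar product with $\xi$,
\begin{equation}\label{scalar}
\Delta w=\sum_{i,j}J_{ij}\partial_{ij}f,\qquad J=2Q_\xi-I,\qquad\|J\|\le1-2\lambda .
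\end{equation}

We first show that $w\in W^{1,2}_{loc}$. Let $\eta\in C_0^\infty(B_{1/2})$. By \eqref{scalar}, the distribution $(1-\Delta)(\eta w)+\sum J_{ij}\partial_{ij}(\eta f)$ belongs to $W^{-1,2}(\R^n)$. Hence $\eta w-T(\eta f)\in W^{1,2}(\R^n)$, where $T$ has symbol $J\zeta\cdot\zeta/(1+|\zeta|^2)$. It follows that, for small $h\in\R^n$,
$$\|\tau_h(\eta w)\|_2\le(1-2\lambda)\|\tau_h(\eta f)\|_2+O(|h|).$$
Since $|f|\le|w|$ and $|\tau_hf|\le|\tau_hw|$, we also have
$$|\tau_h(\eta f)|\le|\tau_h(\eta w)|+2|w||\tau_h\eta|.$$
Thus $\|\tau_h(\eta w)\|_2=O(|h|)$, which proves the claim.

By the chain rule, $\nabla f=c(x)\nabla w$ with $|c|\le1$. So \eqref{scalar} becomes
$$\dv\big((I-cJ)\nabla w\big)=0,\qquad 2\lambda I\le I-cJ\le2I.$$
The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} gives
$$\|f\|_{C^{\gamma_0}(B_{3/8})}\le\|w\|_{C^{\gamma_0}(B_{3/8})}\le C\|w\|_{L^2(B_{1/2})}.$$
By \eqref{poisson}, in $B_{1/3}$ the form $v_0$ is the sum of a harmonic form and of second derivatives of the Newtonian potential of a cutoff of $f$. The Schauder estimate for this potential \cite[Lemma 4.4]{GT} and the interior estimates for harmonic functions finish the proof.
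\end{proof}

\section{H\"older continuity near a nondegenerate value}

In this section we compare a minimizer with a solution of the model system, and iterate. We use that the class \eqref{cond} is invariant under $g\mapsto g(s\,\cdot)/g(s)$, a normalization used in \cite{MW} for the class \eqref{UE}.

\begin{lema}\label{decay}
Let $\omega$ be a minimizer in $B_r$ with $|\omega|,|\sigma|\le M$. Let $\xi\in\K(\lambda,M)$ and $E=\E(B_r,\xi)$. There is $\xi'\in\Lambda$ such that
$$|\xi'-\xi|^2+|A(\xi')-A(\xi)|^2\le C_0E$$
and, for $0<t\le1/4$,
$$\E(B_{tr},\xi')\le C_0\big(t^{2\gamma_0}+t^{-n}E^\kappa\big)E .$$
Here $\gamma_0$ is the exponent of Lemma \ref{model}, and $C_0,\kappa>0$ depend only on $n,m,\lambda,M$.
\end{lema}

\begin{proof}
We rescale to $r=1$, divide $\omega$ by $|\xi|$ and divide $\sigma$ by $g(|\xi|)$. This replaces $g$ by $g(|\xi|\,\cdot)/g(|\xi|)$ and changes each squared distance by a factor between $M^{-2}$ and $M^2$. So we may assume that $|\xi|=g(1)=1$ and $|\omega|,|\sigma|\le M^2$.

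Let $\alpha,\beta,v,\phi$ be as in Lemma \ref{propA}. Put $w=\xi\cdot v$, $B=B_{1/2}$ and $\mathcal R=\alpha-\beta-\phi(w)\xi$. Since $v$ is bounded, (A4) and Lemma \ref{gehring} give
\begin{equation}\label{rem}
\int_B|\mathcal R|^2\le4\int_B|v|^4\le C\int_B|v|^{2+2\kappa}\le CE^{1+\kappa}.
\end{equation}

We now correct this error. For $w_1\in L^2(\R^n)$ define
$$V(w_1)=S\Big(\mathbf 1_B\big[(\phi(w+w_1)-\phi(w))\,\xi-\mathcal R\big]\Big).$$
By Lemma \ref{fourier}(2), the map $w_1\mapsto\xi\cdot V(w_1)$ is a contraction of $L^2(\R^n)$ with constant $1-2\lambda$. Its fixed point $w_1$ satisfies $\|w_1\|_2\le(2\lambda)^{-1}\|\mathcal R\|_{L^2(B)}$. Let $v_1=V(w_1)$. Then $\xi\cdot v_1=w_1$ and, by \eqref{rem},
$$\|v_1\|_2^2\le CE^{1+\kappa}.$$

The form $\alpha_0=\alpha+\Pi v_1$ is closed and $\beta_0=\beta+(I-\Pi)v_1$ is coclosed. Their sum is $v_0=v+v_1$. Since $S^2=I$, in $B$ we have
$$\alpha_0-\beta_0=\alpha-\beta+Sv_1=\phi(w+w_1)\,\xi=\phi(\xi\cdot v_0)\,\xi .$$
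As $E\le C$, Lemma \ref{model} yields $\|v_0\|^2_{C^{\gamma_0}(B_{1/4})}\le CE$.

By (A2) there is $\xi'$ with $\xi'+A(\xi')=2\xi+v_0(0)$, and
\begin{align*}
|\xi'-\xi|^2+|A(\xi')-A(\xi)|^2&\le|v_0(0)|^2,\\
|\omega-\xi'|^2+|\sigma-A(\xi')|^2&\le|v-v_0(0)|^2\le2|v_0-v_0(0)|^2+2|v_1|^2 .
\end{align*}
The first line gives the first assertion. Averaging the second line over $B_t$ gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $C_0,\kappa,\gamma_0$ be the constants of Lemma \ref{decay} for the parameters $\lambda/2$ and $2M$. Put $\gamma=\gamma_0/2$ and fix $t\le1/4$ with $C_0t^{2\gamma_0}\le t^{2\gamma}/2$. Let $E_0=2^n\E(B_R,\xi)$, and take $\ep_0$ so small that $C_0t^{-n}E_0^\kappa\le t^{2\gamma}/2$.

Fix $x_0\in B_{R/2}$ and put $r_i=t^iR/2$. We claim that there are $\xi_i\in\K(\lambda/2,2M)$, with $\xi_0=\xi$, such that
\begin{equation}\label{iter}
\E(B_{r_i}(x_0),\xi_i)\le t^{2\gamma i}E_0 .
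\end{equation}
This holds for $i=0$. If it holds up to $i$, Lemma \ref{decay} provides $\xi_{i+1}$ satisfying \eqref{iter}. Adding the increments, we find
$$|\xi_{i+1}-\xi|+|A(\xi_{i+1})-A(\xi)|\le\frac{2(C_0E_0)^{1/2}}{1-t^\gamma}.$$
The map $\xi\mapsto Q_\xi$ is Lipschitz on $\{|\xi|\ge1/(2M)\}$. Hence $\xi_{i+1}\in\K(\lambda/2,2M)$ if $\ep_0$ is small, and the claim follows.

By \eqref{iter}, the mean square oscillation of $(\omega,\sigma)$ on $B_r(x_0)$ is at most $C(r/R)^{2\gamma}E_0$ for every $r\le R/2$. We conclude by Campanato's characterization of H\"older spaces \cite[Chapter III]{G}.
\end{proof}

\begin{corol}
Let $g$ satisfy \eqref{cond} and let $\omega$ be a minimizer in $\Omega$. There is an open set $\Omega_0$, in which $\omega$ and $\sigma$ are locally H\"older continuous, such that $\omega(x)$ is degenerate for almost every $x\in\Omega\setminus\Omega_0$.
\end{corol}

\begin{proof}
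For almost every $x$ we have $\E(B_r(x),\omega(x))\to0$ as $r\to0$. If in addition $\omega(x)$ is nondegenerate, Theorem \ref{T2} applies in a small ball around $x$.
\end{proof}

\section{Everywhere regularity away from the degenerate cone}

Our last task is to find, around every point, a ball in which Theorem \ref{T2} applies. We write
$$s=|\omega|,\qquad\rho=|\sigma|=g(s),\qquad z=s+\rho,$$
and, where $s>0$, $N=\omega/s$ and $Q=Q_N$. Pointwise identities for Sobolev functions refer to approximate derivatives, and hold almost everywhere. We start with a Bochner formula in which $g'$ does not appear.

\begin{lema}\label{bochner}
Let $\omega,\sigma\in W^{1,2}_{loc}(\Omega;\Lambda)$ solve \eqref{eq}, and let $e=\sum_i\partial_i\omega\cdot\partial_i\sigma$. Then,
\begin{enumerate}
\item $\dv W=e\ge0$, where $W=\rho(I-Q)\nabla s+sQ\nabla\rho$ on $\{s>0\}$ and $W=0$ elsewhere.
\item $\int\eta^2e\le16n\int s\rho\,|\nabla\eta|^2$ for every $\eta\in C_0^\infty(\Omega)$.
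\item $|D\omega|^2+|D\sigma|^2\le C(n,\lambda,M)\,e$ on the set $\{\omega\in\K(\lambda,M)\}$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $W_i=\sum_j\iota_j\omega\cdot\iota_i\partial_j\sigma$. For any smooth closed $\omega$ and smooth coclosed $\sigma$, \eqref{cliff} gives
$$\dv W=\sum_{i,j}\iota_j\partial_i\omega\cdot\iota_i\partial_j\sigma=e-d\omega\cdot d\sigma=e.$$
By mollification, this identity extends to $W^{1,2}_{loc}$. On $\{s=0\}$ both $W$ and $e$ vanish. On $\{s>0\}$, \eqref{cliff} and $d\omega=0$ give $\sum_j\iota_j\omega\cdot\iota_i\partial_j\omega=s\,\partial_is$. Since $\sigma=(\rho/s)\omega$, we obtain
$$W=\rho\nabla s+s^2Q\nabla(\rho/s),$$
which is the field in (1).

The inverse of $t+g(t)$ is increasing and $1$-Lipschitz. Hence there is a measurable $\vartheta$ such that
\begin{equation}\label{split}
\nabla s=\vartheta\nabla z,\qquad\nabla\rho=(1-\vartheta)\nabla z,\qquad0\le\vartheta\le1 .
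\end{equation}
In particular, on $\{s>0\}$,
\begin{equation}\label{elow}
e=s\rho|DN|^2+\nabla s\cdot\nabla\rho\ge s\rho|DN|^2 .
\end{equation}
This completes the proof of (1).

The equations $d(sN)=0$ and $d^*(\rho N)=0$ give
\begin{equation}\label{tang}
\begin{aligned}
(I-Q)\nabla s\cdot\nabla s&=|\nabla s\wedge N|^2\le ns^2|DN|^2,\\
Q\nabla\rho\cdot\nabla\rho&=|\iota_{\nabla\rho}N|^2\le n\rho^2|DN|^2 .
\end{aligned}
\end{equation}
Since $0\le Q\le I$, it follows that $|W|\le2\sqrt n\,s\rho|DN|\le2(ns\rho\,e)^{1/2}$. Testing (1) with $\eta^2$ and using H\"older's inequality we get (2). Finally, where $\omega\in\K(\lambda,M)$, \eqref{tang} bounds $|\nabla s|+|\nabla\rho|$ by $C|DN|$. So (3) follows from \eqref{elow}.
\end{proof}

Next we check that this formula can be applied.

\begin{lema}\label{sobolev}
If $\omega$ is a minimizer in $\Omega$ and $\omega\in\K(\lambda,M)$ almost everywhere, then $\omega,\sigma\in W^{1,2}_{loc}(\Omega)$.
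\end{lema}

\begin{proof}
Fix a ball $B\subset\subset\Omega$. The values of $g$ beyond $M$ play no role, so we may assume that $g(t)=g(M)+t-M$ for $t\ge M$. Extend $g$ as an odd function and mollify it with even kernels. We obtain smooth odd functions $g_\nu$ with $0<c_\nu\le g_\nu'\le C_\nu$ and $\ep_\nu:=\sup|g_\nu-g|\to0$. The corresponding fields $A_\nu$ are Lipschitz and strongly monotone.

Let $\mathcal H$ be the closure in $L^2(B)$ of the forms $d\varphi$, $\varphi\in C_0^\infty(B)$. Let $\omega_\nu$ minimize the energy associated with $g_\nu$ over $\omega+\mathcal H$, and put $\sigma_\nu=A_\nu(\omega_\nu)$. Then $\omega_\nu$ is closed, and both $\sigma_\nu$ and $\sigma$ are orthogonal to $\mathcal H$.

By \eqref{poin}, $\omega_\nu=du$ with $u\in W^{1,2}(B)$. For $\eta\in C_0^\infty(B)$ and small $h$, we test $d^*\tau_h\sigma_\nu=0$ with $\eta^2\tau_hu$. This gives
$$\|\eta\,\tau_h\omega_\nu\|_2\le C(\nu)\big\||\nabla\eta|\,\tau_hu\big\|_2=O(|h|).$$
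So $\omega_\nu,\sigma_\nu\in W^{1,2}_{loc}(B)$.

Let us see that $\omega_\nu\to\omega$ in $L^1(B)$. For each $t>0$ there is $c(t)>0$ such that
$$(A(\xi')-A(\xi))\cdot(\xi'-\xi)\ge c(t)|\xi'-\xi|\quad\mbox{if }|\xi|\le M,\ |\xi'-\xi|\ge t.$$
This follows from (A1) and compactness when $|\xi'-\xi|=t$, and then from the monotonicity of $A$ along rays from $\xi$. Since $\int_B(\sigma_\nu-\sigma)\cdot(\omega_\nu-\omega)=0$,
$$
c(t)\big(\|\omega_\nu-\omega\|_1-t|B|\big)\le\int_B(A(\omega_\nu)-A(\omega))\cdot(\omega_\nu-\omega)\le\ep_\nu\|\omega_\nu-\omega\|_1 .
$$
As $t$ is arbitrary, $\omega_\nu\to\omega$ in $L^1(B)$. For a subsequence, $\omega_\nu\to\omega$ and $\sigma_\nu\to\sigma$ almost everywhere. Moreover,
$$\int_B|\sigma_\nu||\omega_\nu|=\int_B\sigma_\nu\cdot\omega\le C\int_B(1+|\omega_\nu|)\le C.$$

Choose $\Theta\in C_0^\infty(\Lambda)$ equal to $1$ on the compact set $\K(\lambda,M)$. If its support is close enough to this set, then for large $\nu$ it lies in the set $\K(\lambda/2,2M)$ associated with $g_\nu$. By Lemma \ref{bochner}(2) and (3), the forms $\Theta(\omega_\nu)\omega_\nu$ and $\Theta(\omega_\nu)\sigma_\nu$ are bounded in $W^{1,2}_{loc}(B)$. They converge almost everywhere to $\omega$ and $\sigma$, and the lemma follows.
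\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{sobolev} and \ref{bochner}, and by \eqref{split},
$$
\dv(\mathcal B\nabla z)=e\ge0,\qquad
\mathcal B=\vartheta\rho(I-Q)+(1-\vartheta)sQ.
$$
Here $(\lambda/M)I\le\mathcal B\le MI$ and $0\le z\le2M$.

Fix $x_0\in B_{R/2}$, and let all balls be centered at $x_0$. Put $r_i=4^{-i-1}R$, and let $z_i$ be the essential supremum of $z$ in $B_{r_i}$. Given $i\ge0$, write $r=r_{i+1}$. The function $f=z_i-z$ is nonnegative in $B_{4r}$ and satisfies $-\dv(\mathcal B\nabla f)=e$. By the weak Harnack inequality \cite[Theorem 8.18]{GT},
$$\fint_{B_{2r}}f\le C\operatorname*{ess\,inf}_{B_r}f=C(z_i-z_{i+1}).$$
Let $\eta\in C_0^\infty(B_{2r})$ equal $1$ in $B_r$, with $|\nabla\eta|\le C/r$. For $t>0$ we test the equation with the bounded function $\eta^2(f+t)^{-1/2}$. Young's inequality gives
$$\int e\,\eta^2(f+t)^{-1/2}\le2\int(f+t)^{1/2}\,\mathcal B\nabla\eta\cdot\nabla\eta .$$
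We use $f\le2M$ on the left and let $t\to0$. By Lemma \ref{bochner}(3),
$$
r^2\fint_{B_r}|D\omega|^2+|D\sigma|^2\le C\fint_{B_{2r}}f^{1/2}\le C(z_i-z_{i+1})^{1/2}.
$$

For any integer $i_0\ge1$ there is $i<i_0$ with $z_i-z_{i+1}\le2M/i_0$. For this $i$, Poincar\'e's inequality gives
$$\fint_{B_r}\E\big(B_r,\omega(x')\big)\,dx'\le Ci_0^{-1/2}.$$
Choose $i_0=i_0(n,m,\lambda,M)$ so that the right hand side is at most $\ep_0$. Then there is $\xi=\omega(x')\in\K(\lambda,M)$ with $\E(B_r,\xi)\le\ep_0$. Theorem \ref{T2} applies in $B_r(x_0)$, and $r\ge4^{-i_0-1}R$. Since $x_0$ is arbitrary and $|\omega|,|\sigma|\le M$, the estimate in $B_{R/2}$ follows.
\end{proof}

\begin{corol}\label{maps}
Let $g$ satisfy \eqref{cond} and let $u:\Omega\to\R^m$ be a Lipschitz local minimizer of $\int G(|Du|)\,dx$. Suppose that, for some $c>0$ and almost every $x$, $|Du(x)v|\ge c|v|$ for all $v\in\R^n$. Then $u\in C^{1,\gamma}_{loc}(\Omega)$, with $\gamma$ depending only on $n$ and $c/\|Du\|_\infty$.
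\end{corol}

\begin{proof}
Here $Q=Du^TDu/|Du|^2\ge\lambda I$, with $\lambda=c^2/\|Du\|_\infty^2$. As $Q$ has trace $1$ and $n\ge2$, also $Q\le(1-\lambda)I$. So $Du\in\K(\lambda,M)$ for some $M$, and Theorem \ref{T3} applies.
\end{proof}

\end{document}
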